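\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fourier interpolation with higher derivatives]{An obstruction to Fourier interpolation with higher derivatives in every dimension}
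\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In no dimension can a radial Schwartz function be recovered continuously from its derivatives of order less than $12$, and those of its Fourier transform, at the radii $\sqrt{12n}$. We deduce this, and the same statement for infinitely many other orders, from the nonvanishing of a cyclotomic number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $d\geq 1$. Write $\mS$ for the radial Schwartz functions on $\R^d$, and $\mathfrak s$ for the rapidly decreasing sequences. For $f\in\mS$ put $\hat f(y)=\int f(x)e^{-2\pi i x\cdot y}dx$, and denote by $f^{(j)}$ the $j$th radial derivative. Each integer $k\geq1$ gives a continuous map
\[
\Psi_k:\mS\to\mathfrak s^{2k},\qquad f\mapsto\big(f^{(j)}(\sqrt{kn}),\ \hat f^{(j)}(\sqrt{kn})\big)_{n\geq0,\ 0\leq j<k}.
\]
Radchenko and Viazovska \cite{RV} proved that $\Psi_1$ is an isomorphism onto a closed subspace when $d=1$. Cohn, Kumar, Miller, Radchenko and Viazovska \cite[Theorems 1.7 and 1.9]{CKMRV} proved the same for $\Psi_2$ when $d=8$ or $24$, and used it to establish the universal optimality of the $E_8$ and Leech lattices. In these cases the inverse is an interpolation formula
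\begin{equation}\label{formula}
f=\sum_{n\geq0}\sum_{j<k}f^{(j)}(\sqrt{kn})\,\alpha_{n,j}+\sum_{n\geq0}\sum_{j<k}\hat f^{(j)}(\sqrt{kn})\,\beta_{n,j}.
\end{equation}
The extension to higher derivatives is posed in \cite[Open Problem 7.1]{CKMRV}. We show that there is no dimension in which these isomorphism theorems extend to all $k$.

\begin{theorem}\label{main}
Let $k=12$ and let $d$ be arbitrary, or let $k=6$ and $4\nmid d$. Then:
\begin{itemize}
\item[(a)] Either the kernel of $\Psi_k$ is infinite-dimensional or its image is not closed.
\item[(b)] There are no tempered distributions $\alpha_{n,j},\beta_{n,j}$ such that, for every $f\in\mS$, both series in \eqref{formula} converge weakly as tempered distributions and \eqref{formula} holds.
\item[(c)] There are no functions $\alpha_{n,j},\beta_{n,j}$ such that \eqref{formula} holds pointwise for every $f\in\mS$ and
\[|\alpha_{n,j}(x)|+|\beta_{n,j}(x)|\leq C(x)(1+n)^N\]
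for some constant $N$ and some locally integrable function $C$.
\end{itemize}
Statements (b) and (c) persist if finitely many further linear functionals of $f$ are allowed in \eqref{formula}. All of this remains true with $k$ replaced by $k\ell,k\ell^2,\dots$, where $\ell$ is $3$ or any sufficiently large prime.
\end{theorem}

Counted with multiplicity, the nodes have the same density for every $k$. It is the critical density in the work of Kulikov, Nazarov and Sodin \cite{KNS}, which treats simple nodes on either side of it. So the theorem is not explained by a shortage of nodes. The modular methods used for $k\leq2$ are also unavailable, because $\tau\mapsto\tau+2/k$ and $\tau\mapsto-1/\tau$ generate a non-discrete group once $k\geq3$. The closest earlier work on higher derivatives is that of Talebizadeh Sardari \cite{TS}. He interpolates a restricted class of functions on $\R^2$ from a single derivative, at nodes attached to Hecke triangle groups.

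The obstruction is arithmetic. For even $k$, we attach to $(d,k)$ a family of cyclotomic numbers $\gamma_\mu$, each an explicit finite sum, and call $(d,k)$ \emph{resonant} if one of them is nonzero (Definition \ref{resonant}). Put $\eps=-1$ if $d\equiv4\bmod 8$, and $\eps=1$ otherwise.

\begin{theorem}\label{general}
Suppose that $k$ is even and $(d,k)$ is resonant. For every continuous seminorm $\fp$ on $\mS$ there is a ball $B\subset\R^d$ with the following property. Given a subspace $\mS_0\subset\mS$ of finite codimension, there are $f_K\in\mS_0$, vanishing to order $k$ at all the radii $\sqrt{kn}$, and $\psi_K\in\mS$, supported in $B$, such that
\[
\int f_K\psi_K=1,\qquad \fp(\psi_K)\to0,\qquad \fp(f_K+\eps\hat f_K)\to0\qquad(K\to\infty).
\]
\end{theorem}

\subsection{From Theorem \ref{general} to Theorem \ref{main}}\label{deduction}

We check in \S\ref{congruences} that the pairs $(d,k)$ of Theorem \ref{main} are resonant. The rest of the deduction is short.

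Applying Theorem \ref{general} to an increasing sequence of seminorms defining the topology, we get $f_\nu\in\mS_0$, vanishing to order $k$ at the nodes, and $\psi_\nu\in\mS$, with
\[
\int f_\nu\psi_\nu=1,\qquad \psi_\nu\to0\quad\text{and}\quad h_\nu:=f_\nu+\eps\hat f_\nu\to0\quad\text{in }\mS.
\]
By the uniform boundedness principle, the $f_\nu$ do not tend weakly to zero as tempered distributions. On the other hand, $\hat f_\nu$ and $\eps h_\nu$ have the same derivatives of order less than $k$ at the nodes, so $\Psi_kf_\nu\to0$.

If (a) failed, we could take $\mS_0$ to be a closed complement to the kernel, and the open mapping theorem would give $f_\nu\to0$ in $\mS$. For (b) and (c), let $\mS_0$ be the common kernel of the further functionals. If (b) failed, then for each test function $\psi$ the functional
\[h\mapsto\sum_{n,j} h^{(j)}(\sqrt{kn})\langle\beta_{n,j},\psi\rangle\]
would be continuous, being a pointwise limit of continuous functionals. Thus $\int f_\nu\psi\to0$, again a contradiction. For (c), use Theorem \ref{general} directly with
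\[\fp(h)=\sup|h|+\sum_{n,j}(1+n)^N|h^{(j)}(\sqrt{kn})|.\]
The formula would give $1\leq\fp(\psi_K)\,\fp(f_K+\eps\hat f_K)\int_BC$, which is false for large $K$.

\subsection{Outline of the proof of Theorem \ref{general}}

We work with finite sums of Gaussians $e^{\pi i\tau|x|^2}$, and simplify them by two operations. Division by $(e^{2\pi i|x|^2/k}-1)^k$ moves $\tau$ into the strip $|\Re\tau|\leq1$, and the Fourier transform replaces $\tau$ by $-1/\tau$. Near the real axis this is a branching continued fraction algorithm. The argument has three parts.

\begin{itemize}
\item At the cusps $\pm1$ the algorithm can be continued only by dividing by a trigonometric polynomial with real zeros. A path may return to these cusps, and $\gamma_\mu$ measures the returns. If some $\gamma_\mu$ is nonzero, poles of arbitrarily high order build up (\S\ref{poles}).
\item A very small wave packet placed at such a pole produces a large output. We run the algorithm on a combination of packets, chosen so that almost nothing is left at the end (\S\ref{packets}).
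\item For this we need to know that the complete algorithm enlarges coefficients by at most a quasi-polynomial factor (\S\ref{reduction}).
\end{itemize}

The use of complex Gaussians and of the two Fourier eigenspaces follows \cite{RV}, and the translation of multiple nodes into difference operators follows \cite{CKMRV}. We treat the two operations as operators of the Weil representation, as Gerbelli-Gauthier and Venkatesh \cite{GV} do for $k=1$. Finite identities among Gaussians are used in \cite{TS} to construct eigenfunctions with prescribed zeros. Our choice of packets by counting dimensions is the usual construction of an auxiliary function in transcendence theory. The proofs below do not rely on any theorem of these papers.

\subsection{Questions}

We do not decide which alternative holds in Theorem \ref{main}(a). In particular, we do not know whether $\Psi_{12}$ is injective. Nor do we exclude a formula that converges only pointwise, for instance one whose coefficients grow like $n^{N(x)}$ with $N(x)$ unbounded.

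Which pairs are resonant? It seems plausible that every multiple of $12$ is resonant in every dimension, but our congruences reach only a sparse set of $k$. Powers of $2$ are never resonant (Remark \ref{powers}), and we have no result for $k=8$.

\section{Gaussians and paths}\label{setup}

From now on $k$ is even. We regard radial functions as functions of $E=|x|^2$. A \emph{trigonometric polynomial} is a finite linear combination of the $e^{\pi irE}$ with $r\in\Q$. Put
\[
\omega=\eps e^{\pi id/4},\qquad m(E)=1+\omega e^{-\pi iE}.
\]
Our choice of $\eps$ ensures that $\omega\neq-1$. The zeros of $m$ are therefore simple and form a progression $E_0+2\Z$ with
\begin{equation}\label{E0}
E_0\in\tfrac14\Z,\qquad 0<E_0<2.
\end{equation}
We write $Ph=h+\eps\hat h$, and $h\sim h'$ if $Ph=Ph'$. Thus $h\sim\eps\hat h$.

\subsection{Gaussians}

For $\Im\tau>0$ let $e_\tau=e^{\pi i\tau E}$. Then
\[
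\hat e_\tau=(\tau/i)^{-d/2}e_{-1/\tau},\qquad \|e_\tau\|_{L^2}=(2\Im\tau)^{-d/4}.
\]
The $e_\tau$ are linearly independent; let $\mG$ be their span. The \emph{parameters} of $h=\sum c_\tau e_\tau$ are the $\tau$ with $c_\tau\neq0$, and we put $\mass(h)=\sum|c_\tau|\,\|e_\tau\|_{L^2}$. The Fourier transform preserves mass. We measure parameters by
\[
\|\tau\|=\frac{1+|\tau|^2}{\Im\tau}.
\]
This is invariant under $\tau\mapsto-1/\tau$, and is at least $\max(2,|\tau|,1/\Im\tau)$.

\subsection{Division with remainder}

Put $Z=e^{2\pi iE/k}$ and $\mV=(Z-1)^k\mG$. Every element of $\mV$ vanishes to order $k$ at all the radii $\sqrt{kn}$.

Given $a\in\R$, let $b_0<\dots<b_{k-1}$ be the points of $a+\frac2k\Z$ in $[-1,1)$, and write $a=b_0+2n/k$. Define integers $L(a,b_j)$ by
\[
Z^n\equiv\sum_{j<k}L(a,b_j)Z^j\pmod{(Z-1)^k}\qquad\text{in }\Z[Z,Z^{-1}].
\]
These are the Lagrange coefficients $L(a,b)=\prod_{b'\neq b}\frac{a-b'}{b-b'}$, where $b,b'$ run over the $b_j$. In particular $L(a,b)\ll_k(1+|a|)^{k-1}$. By construction,
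\begin{equation}\label{division}
\Big(e^{\pi iaE}-\sum_bL(a,b)e^{\pi ibE}\Big)\mG\subset\mV.
\end{equation}

\subsection{The operators $W_{a,\mu}$}

For $a\in\R$ and $\mu>0$ define the unitary operator
\[
W_{a,\mu}\phi(x)=\mu^{d/2}e^{\pi ia|x|^2}\hat\phi(\mu x).
\]
It sends $e_w$ to $\mu^{d/2}(w/i)^{-d/2}e_{a-\mu^2/w}$, and so preserves $\mG$ and mass. For $a\neq0$ and $\phi\in\mG$ we have
\begin{equation}\label{inversion}
\eps\,\widehat{W_{a,\mu}\phi}=W_{-1/a,\,\mu/|a|}(\chi_{a,\mu}\phi),\qquad\text{where }\chi_{a,\mu}=\omega^{\sgn a}e^{-\pi i\mu^2E/a}.
\end{equation}
To see this, take $\phi=e_w$ and put $w'=w-\mu^2/a$. Both sides are multiples of the Gaussian with parameter
\[-\frac1{a-\mu^2/w}=-\frac1a-\frac{\mu^2}{a^2w'}.\]
Their ratio is holomorphic in $w$ and has modulus one, so it is constant. Letting $w\to i\infty$ shows that the constant is $1$.

\subsection{Paths}

A \emph{state} is a pair $(a,\mu)$ of rational numbers with $-1\leq a<1$ and $\mu\geq1$. We call $a$ its \emph{slope} and $\mu$ its \emph{level}. There are two kinds of moves between states, each with a weight that is a function of $E$.

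\begin{itemize}
\item An \emph{inversion} goes from $(a,\mu)$, where $0<|a|<1$, to any state $(b,\mu/|a|)$ with $b\in-1/a+\frac2k\Z$. Its weight is $L(-1/a,b)\,\chi_{a,\mu}$.
\item A \emph{splitting} goes from $(-1,\mu)$ to $(-1+2j/k,\mu)$, where $0<j<k$. Its weight is $(-1)^{j+1}\binom kj/m(\mu^2E)$.
\end{itemize}
No move starts from slope $0$. The weight of a path is the product of the weights of its moves.

\begin{lemma}\label{onestep}
Let $(a,\mu)$ be a state with $a\neq0$ and let $\phi\in\mG$. If $a=-1$, suppose that $\phi\in m(\mu^2E)\mG$. Then there is $v\in\mV$ with
\[
W_{a,\mu}\phi\sim v+\sum_{(a,\mu)\to(b,\mu')}W_{b,\mu'}(\mathrm{weight}\cdot\phi).
\]
\end{lemma}

\begin{proof}
For $a\neq-1$, use \eqref{inversion} and \eqref{division}, with
\[v=\Big(W_{-1/a,\mu'}-\sum_bL(-1/a,b)W_{b,\mu'}\Big)(\chi_{a,\mu}\phi).\]
For $a=-1$, write $\phi=m(\mu^2E)\phi_1=(1+\chi_{1,\mu})\phi_1$. Then $W_{-1,\mu}\phi\sim W_{-1,\mu}\phi_1+W_{1,\mu}\phi_1$ by \eqref{inversion}. These are the two extreme terms in the binomial expansion of $v=(1-Z)^kW_{-1,\mu}\phi_1$.
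\end{proof}

\begin{lemma}\label{finite}
For each $M$, only finitely many paths start at $(-1,1)$ and stay at levels at most $M$.
\end{lemma}

\begin{proof}
Otherwise K\"onig's lemma gives an infinite such path. Splittings are never consecutive, so it has infinitely many inversions. Since the level is bounded, $|a|\to1$ along these. A splitting ends at a slope with $|a|\leq1-2/k$, so eventually there are only inversions.

For an inversion with $|a|$ and $|b|$ close to $1$, the nonzero element $b+1/a$ of $\frac2k\Z$ must be $\pm2$. Then $|b|=2-1/|a|$, that is, $(1-|b|)^{-1}=(1-|a|)^{-1}-1$. This cannot go on forever.
\end{proof}

\subsection{Return coefficients}\label{returns}

Call a rational number \emph{odd} if it is a ratio of odd integers. For odd $\mu>1$, consider the paths from $(-1,1)$ to $(-1,\mu)$ that meet no other state of slope $-1$ and odd level. Let $c_\mu(E)$ be $m(E)$ times the sum of their weights. The factor $m(E)$ cancels the denominator of the first move, and the remaining denominators have the form $m(\nu^2E)$ with $\nu$ not odd.

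Let $\mO$ be the ring generated by $1/2$ and the roots of unity of $2$-power order. Take $E=D^2E_0$, where $D$ is an odd integer. If $D$ is sufficiently divisible, then all the exponentials occurring in $c_\mu(E)$ are roots of unity of $2$-power order. Moreover
\[
m(\nu^2E)=1-e^{-\pi i(\nu^2D^2-1)E_0}.
\]
If $\nu$ is not odd, then $\nu^2D^2-1$ has $2$-adic valuation at most $0$, and so does $E_0$ by \eqref{E0}. Thus $m(\nu^2E)=1-\zeta$ with $\zeta\neq1$ of $2$-power order. This is a unit of $\mO$, and so
\[
\gamma_\mu:=c_\mu(D^2E_0)\in\mO.
\]
Replacing $D$ by an odd multiple $DD'$ has the effect of the automorphism $\zeta\mapsto\zeta^{D'^2}$, which fixes $\omega$. Hence $\gamma_\mu$ is well defined up to Galois conjugation.

\begin{definition}\label{resonant}
The pair $(d,k)$ is \emph{resonant} if $\gamma_\mu\neq0$ for some odd $\mu>1$.
\end{definition}

\begin{remark}\label{powers}
Each move acts on the vector $(a/\mu,1/\mu)$ by an element of $\mathrm{SL}_2(\Z[2/k])$. So $(-1,\mu)$ can be reached from $(-1,1)$ only if $\mu$ is a unit of $\Z[2/k]$. In particular, $(d,k)$ is not resonant when $k$ is a power of $2$.
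\end{remark}

\section{Proof of Theorem \ref{general}, first part: poles of high order}\label{poles}

Let $G_{a,\mu}(E)$ be the sum of the weights of all paths from $(-1,1)$ to $(a,\mu)$.

\begin{prop}\label{highpole}
Suppose that $(d,k)$ is resonant. For every $J\geq1$ there are a level $\mu_0$ and a point $E_*>0$ at which $G_{0,\mu_0}$ has a pole of order at least $J$.
\end{prop}

\begin{proof}
Put $y_\mu=G_{-1,\mu}/m(\mu^2E)$. Multiplying all the levels of a path by $\nu$ replaces $E$ by $\nu^2E$ in its weight. Cutting paths at the states of slope $-1$ and odd level, we therefore find, for odd $\mu$,
\begin{equation}\label{renewal}
y_\mu(E)=\frac1{m(E)}\sum_{1=\nu_0<\dots<\nu_n=\mu}\ \prod_{j=1}^n\frac{c_{\nu_j/\nu_{j-1}}(\nu_{j-1}^2E)}{m(\nu_j^2E)}.
\end{equation}
The sum is over chains of odd levels, and is finite by Lemma \ref{finite}.

By the same lemma there is a least $\mu_1$ with $\gamma_{\mu_1}\neq0$. Take $\mu=\mu_1^J$ and $E_*=D^2E_0$, choosing $D$ so that all the $\nu_jD$ in \eqref{renewal} are sufficiently divisible odd integers. Odd squares are $1$ modulo $8$, so every $m(\nu_j^2E)$ has a simple zero at $E_*$. The $j$th factor in \eqref{renewal} thus has a simple pole there if $\gamma_{\nu_j/\nu_{j-1}}\neq0$, and is regular otherwise.

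A pole requires $\nu_j/\nu_{j-1}\geq\mu_1$. So a chain has at most $J$ singular factors, and only the chain $\nu_j=\mu_1^j$ has $J$ of them. It follows that $y_\mu$ has a pole of order $J+1$ at $E_*$.

Now let $\mu_0$ be the least level, odd or not, for which $y_{\mu_0}$ has a pole of order at least $J$ at $E_*$. Sorting paths by their last splitting gives
\[
G_{0,\mu_0}=\pm\binom k{k/2}y_{\mu_0}+\sum_{\nu<\mu_0}p_\nu y_\nu
\]
with trigonometric polynomials $p_\nu$. The terms of the last sum have poles of order less than $J$, and the result follows.
\end{proof}

We now turn this pole into an identity. Follow all paths from $(-1,1)$, stopping each as soon as it has slope $0$ or level greater than $3\mu_0$. Let $\mT$ be the finite set of states where they stop. Let $q$ be the product of the $m(\nu^2E)$ over the reachable states $(-1,\nu)$ with $\nu\leq3\mu_0$.

A path meets each of these states at most once. So $q$ clears all the denominators, and we may apply Lemma \ref{onestep} repeatedly. For $\phi\in\mG$ this gives
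\begin{equation}\label{identity}
W_{-1,1}(q\phi)\sim f_0+\sum_{(a,\mu)\in\mT}W_{a,\mu}(p_{a,\mu}\phi).
\end{equation}
Here the $p_{a,\mu}$ are trigonometric polynomials. The function $f_0\in\mV$ is a finite sum of terms $W_{a,\mu}(p\phi)$, in which $a\in\Q$, $\mu$ and the trigonometric polynomial $p$ do not depend on $\phi$.

We have $p_{0,\mu_0}=qG_{0,\mu_0}$. Let $\kappa\geq0$ be its order of vanishing at $E_*$. By Proposition \ref{highpole},
\begin{equation}\label{order}
q\text{ vanishes to order at least }\kappa+J\text{ at }E_*.
\end{equation}

\section{Proof of Theorem \ref{general}, second part: wave packets}\label{packets}

To dispose of the sum in \eqref{identity} we use the following statement, which is proved in \S\ref{reduction}. Let $\mD=\{\tau:\Im\tau>0,\ |\Re\tau|\leq1,\ |\tau|\geq1\}$.

\begin{prop}\label{reduce}
There are linear maps $g:\mG\to\mV$ and $r:\mG\to\mG$ such that $h\sim g(h)+r(h)$, the parameters of $r(h)$ lie in $\mD$, and:
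\begin{itemize}
\item[(i)] $\mass g(e_\tau)+\mass r(e_\tau)\leq\exp(C_k\log^2\|\tau\|)\mass e_\tau$.
\item[(ii)] Every parameter $\sigma$ of $g(e_\tau)$ or $r(e_\tau)$ has $\|\sigma\|\leq\|\tau\|$.
\item[(iii)] If $|\Re\tau|>1$, every parameter $\sigma$ of $g(e_\tau)-e_\tau$ has $\|\sigma\|\leq\Im\tau+2/\Im\tau$.
\end{itemize}
\end{prop}

For smooth functions of $E\geq0$ put
\[\|h\|_N=\max_{j\leq N}\sup_{E\geq0}(1+E)^N|\partial_E^jh|.\]
Given $\fp$, choose $N$ so that $\fp(h)$, $\fp(Ph)$ and $\fp(PW_{-1,1}h)$ are all $O(\|h\|_N)$. Apply \S\ref{poles} with
\[J=17N+7,\]
and put $E_1=\mu_0^2E_*$. The ball of the theorem will be $B=\{|x|^2\leq2E_1\}$. In what follows $K$ is a large integer. Implied constants may depend on $\mS_0$ and on everything chosen so far, but not on $K$.

\subsection{The packets}

Use the variable $\theta=E/E_*-1\in[-1,\infty)$. For $1\leq l\leq K^3$ put
\[
u_l=K^8+2lK^4,\qquad \phi_l=e^{(iu_l-K)\theta}(\cos\theta)^{K^2}.
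\]
Let $\phi=\sum_lz_l\phi_l$, where the coefficients satisfy $|z_l|\leq1$ and will be chosen in \S\ref{choice}.

Expanding the cosine shows that $\phi_l\in\mG$. For a fixed trigonometric polynomial $p$, it also shows that $\mass(p\phi_l)\ll e^K$, and that the parameters $w$ of $p\phi_l$ satisfy
\begin{equation}\label{params}
\pi E_*\Re w=u_l+O(K^2),\qquad \pi E_*\Im w=K.
\end{equation}

For $|\theta|\leq1$ we have $0<\cos\theta\leq e^{-\theta^2/2}$. The derivatives of $\phi_l$ of order at most $N$ are therefore $O(K^{8N}e^{-K^2\theta^2/4})$ in this range. For $\theta\geq1$ they are $O(K^{8N}e^{-K\theta})$. The derivatives of $q$ of order at most $N$ are bounded, and are $O(|\theta|^{\kappa+J-N})$ by \eqref{order}. Hence
\begin{equation}\label{source}
\|q\phi\|_N\ll K^{9N+3-\kappa-J}.
\end{equation}

\subsection{The function $f$}

In the sum in \eqref{identity}, replace each term of slope $0$ by $\eps$ times its Fourier transform. These terms become
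\[
h_0(x)=\eps\sum_{(0,\mu)\in\mT}\mu^{-d/2}(p_{0,\mu}\phi)(x/\mu).
\]
Let $h_1$ be the sum of the other terms, all of which have level greater than $3\mu_0$. Define
\[
f=f_0+g(h_0+h_1)\in\mV,\qquad R=r(h_0+h_1).
\]
Both depend linearly on the $z_l$, and
\begin{equation}\label{Pf}
Pf=PW_{-1,1}(q\phi)-PR.
\end{equation}

The parameters of $h_0$ have the form $w/\mu^2$, with $w$ as in \eqref{params}. Those of a term $W_{a,\mu}(p\phi)$ have the form $\tau=a-\mu^2/w$, and so
\begin{equation}\label{size}
\tau=a+o(1),\qquad\|\tau\|=(1+a^2+o(1))\frac{K^{15}}{\pi E_*\mu^2}.
\end{equation}
By Proposition \ref{reduce}, all the parameters of $f$ and $R$ satisfy $\|\tau\|\leq K^{16}$, and both functions have mass at most $e^{K+O(\log^2K)}$. Writing either of them as $\sum c_\tau e_\tau$, we obtain
\begin{equation}\label{coeffs}
\sum|c_\tau|\leq e^{2K}.
\end{equation}

\subsection{Choice of the coefficients}\label{choice}

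The region $\{\tau\in\mD:\|\tau\|\leq K^{16}\}$ can be partitioned into $O(\log K)$ pieces, each contained in a disc $|\tau-\tau_0|\leq\frac14\Im\tau_0$ centred in the region. Indeed, $O(1)$ discs suffice for each dyadic range of $\Im\tau$, since $1-|\Re\tau|\leq(\Im\tau)^2$ on $\mD$.

Write $R=\sum c_\tau e_\tau$. For each piece we impose the conditions
\[
\sum_{\tau\text{ in the piece}}c_\tau(\tau-\tau_0)^j=0\qquad(0\leq j<K^2).
\]
We also require that $f\in\mS_0$. These are $O(K^2\log K)$ homogeneous linear conditions on $K^3$ unknowns $z_l$, so they have a nonzero solution. Normalize it so that $\max|z_l|=z_{l_0}=1$, and put $u=u_{l_0}$.

On the larger disc $|\tau-\tau_0|\leq\frac12\Im\tau_0$ we have $\|e_\tau\|_N\leq K^{O(1)}$. By Cauchy's estimates, on the smaller disc $e_\tau$ differs from its Taylor polynomial in $\tau$ of degree $K^2-1$ by at most $2^{-K^2}K^{O(1)}$ in this norm. The Taylor polynomials contribute nothing to $R$. So \eqref{coeffs} gives $\|R\|_N\leq2^{-K^2}e^{3K}$. Together with \eqref{source} and \eqref{Pf}, this yields
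\begin{equation}\label{upper}
\fp(Pf)\ll K^{9N+3-\kappa-J}.
\end{equation}

\subsection{The test function}

It remains to bound $f$ from below. Let $X_1,\dots,X_K$ be independent random variables with a fixed smooth density supported in $[0,1]$. Let $\rho_K$ be the density of $K^{-1}+K^{-3}(X_1+\dots+X_K)$. It is supported in $[K^{-1},K^{-1}+K^{-2}]$, and its $j$th derivative is $O(K^{3j+3})$. Define
\[
\Lambda(h)=\int h\big|_{E=E_1(1+\theta)}\,e^{-iu\theta}\rho_K(\theta)\,d\theta.
\]
Then $\Lambda(h)=\int_{\R^d}h\psi$ for a function $\psi\in\mS$ supported in $B$, and
\begin{equation}\label{psi}
\fp(\psi)\ll K^{8N+3}.
\end{equation}

For a parameter $\tau$ write $\lambda=\pi E_1\tau$. Integrating by parts once in each $X_j$ gives
\[
|\Lambda(e_\tau)|\leq e^{-\Im\lambda}\min\Big(1,\frac{CK^3}{|\lambda-u|}\Big)^K.
\]
Call $\tau$ \emph{negligible} if $|\lambda-u|\geq K^4$ or $\Im\lambda\geq4K$. In that case $|\Lambda(e_\tau)|\leq e^{-4K}$.

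Let $F(x)=\eps\mu_0^{-d/2}(p_{0,\mu_0}\phi_{l_0})(x/\mu_0)$, which is one of the terms of $h_0$. We claim that all the parameters of
\[
f-F=f_0+(h_0-F)+(g(h_0)-h_0)+g(h_1)
\]
are negligible.
\begin{itemize}
\item The parameters of $f_0$ are bounded, by \eqref{size}.
\item Those of $h_0-F$ have $\Re\lambda=(\mu_0/\mu)^2u_l+O(K^2)$ with $(\mu,l)\neq(\mu_0,l_0)$, by \eqref{params}. So $|\lambda-u|\geq K^4$.
\item Those of $g(h_0)-h_0$ have $|\tau|\leq\|\tau\|\ll K$, by Proposition \ref{reduce}(iii).
\item Those of $g(h_1)$ satisfy
\[
\frac{|\lambda|^2}{\pi E_1\Im\lambda}\leq\|\tau\|\leq(2+o(1))\frac{K^{15}}{9\pi E_1},
\]
by \eqref{size} and Proposition \ref{reduce}(ii). If $|\lambda-u|<K^4$, then $|\lambda|=(1+o(1))K^8$, and so $\Im\lambda\geq4K$.
\end{itemize}

The coefficients of $F$ also satisfy \eqref{coeffs}, so $\Lambda(f-F)\ll e^{-2K}$. On the other hand,
\[
\Lambda(F)=\eps\mu_0^{-d/2}\int p_{0,\mu_0}\big(E_*(1+\theta)\big)\,e^{-K\theta}(\cos\theta)^{K^2}\rho_K(\theta)\,d\theta.
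\]
Here $K\theta\to1$ uniformly on the support of $\rho_K$, so $K^\kappa\Lambda(F)$ tends to a nonzero limit. Thus $|\int f\psi|\gg K^{-\kappa}$. By \eqref{upper} and \eqref{psi},
\[
\frac{\fp(\psi)\,\fp(Pf)}{|\int f\psi|}\ll K^{17N+6-J}=K^{-1}.
\]
Suitable scalar multiples of $f$ and $\psi$ are the functions $f_K$ and $\psi_K$ of Theorem \ref{general}. \qed

\section{Reduction of Gaussians to a fundamental domain}\label{reduction}

This section proves Proposition \ref{reduce}.

\subsection{The algorithm}

If $\tau\in\mD$, put $g(e_\tau)=0$ and $r(e_\tau)=e_\tau$. If $|\tau|<1$, first replace $e_\tau$ by $\eps\hat e_\tau$; this changes neither the mass nor $\|\tau\|$. There remains the case $\tau=a+iy$ with $|a|>1$. By \eqref{division},
\[
e_\tau=v+\sum_bL(a,b)e_{b+iy},\qquad v\in\mV.
\]
We assign $v$ to $g(e_\tau)$, and the terms with $b+iy\in\mD$ to $r(e_\tau)$. Each other term has $|b+iy|<1$. We replace it by $\eps$ times its Fourier transform and repeat the procedure. Its new parameter $-1/(b+iy)$ is called a \emph{successor} of $\tau$.

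Since $\|b+iy\|\leq y+2/y\leq\|\tau\|$, properties (ii) and (iii) hold once the procedure is known to terminate.

\subsection{Termination and growth}

Consider a successor, so that $y<1$ and $|b|<1$. Suppose first that $|a|-|b|\geq1/k$. As also $|a|-|b|\geq|a|-1$, we have $a^2-b^2\geq a^2/(2k)$. Hence
\begin{equation}\label{contraction}
\frac{\|b+iy\|}{\|\tau\|}=1-\frac{a^2-b^2}{1+a^2+y^2}\leq1-\frac1{6k}.
\end{equation}

If $|a|-|b|<1/k$, call the successor \emph{neutral}. Since $a-b\in\frac2k\Z$, this forces $b=a-2\sgn a$. Then $L(a,b)=-1$, because the extreme coefficients of $(Z-1)^k$ are both $1$. So $\tau$ has at most one neutral successor, and passing to it preserves mass.

For $a>1$ the neutral successor is $\tau'=1/(2-\tau)$. It has positive real part, and
\[\frac1{\tau'-1}=\frac1{\tau-1}-1.\]
As long as $\Re\tau>1$, the real part of $1/(\tau-1)$ lies in $(0,\|\tau\|]$. A chain of neutral successors therefore has length at most $\|\tau\|+1$. The case $a<-1$ is symmetric. Together with \eqref{contraction} and $\|\tau\|\geq2$, this proves termination.

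Let $A(Y)$ be the supremum of $(\mass g(e_\tau)+\mass r(e_\tau))/\mass e_\tau$ over $\|\tau\|\leq Y$, with $A(Y)=0$ for $Y<2$. Follow the neutral chain from $\tau$. It has $O(Y)$ points, and $\sum_b|L(a,b)|\ll_k Y^{k-1}$ at each. Every successor off the chain satisfies \eqref{contraction}. Thus
\[
A(Y)\ll_k Y^k\Big(1+A\big((1-\tfrac1{6k})Y\big)\Big).
\]
Iterating $O_k(\log Y)$ times gives (i). \qed

\section{Resonance and congruences}\label{congruences}

We now show that $\gamma_3\neq0$ for the pairs of Theorem \ref{main}. The sum defining it has many terms, but few survive modulo $9$. We write $\gamma_3(k)$ to display the dependence on $k$. In any comparison, the same sufficiently divisible $E=D^2E_0$ is used on both sides. Put
\[
s=e^{-\pi iE/4},\qquad t=s^4=-1/\omega.
\]
Then $t$ has order $2$, $4$ or $8$, and the order is $2$ exactly when $4\mid d$. The order of $s$ is four times that of $t$, so $s^{32}=1$. We will need the values
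\begin{equation}\label{values}
\chi_{\pm2/3,\,1}=-s^{\pm2},\qquad\chi_{\pm1/2,\,3/2}=-s^{\pm14},\qquad m(9E/4)=1-s^5.
\end{equation}

\subsection{Changing $k$}

Suppose that $k=k_0n$ with $k_0$ even. Every move for $k_0$ is also a move for $k$. Call such moves \emph{coarse}, and the other moves for $k$ \emph{fine}. The weight of a move depends on $k$ only through its integer factor, which is a Lagrange coefficient or a signed binomial coefficient.

\begin{lemma}\label{frobenius}
Suppose that $(Z-1)^k\equiv(Z^n-1)^{k_0}$ modulo an integer $Q$. Then the integer factor of a fine move is divisible by $Q$, and that of a coarse move is congruent modulo $Q$ to its value for $k_0$. In particular, $\gamma_3(k)\equiv\gamma_3(k_0)\bmod Q\mO$.
\end{lemma}

\begin{proof}
For splittings this is the hypothesis. For inversions, write a power of $Z$ as $Z^j(Z^n)^{j'}$ with $0\leq j<n$, and reduce the second factor modulo $(Z^n-1)^{k_0}$. The result has exponents in $[0,k)$. By uniqueness of remainders over $\Z/Q$, it is congruent to the remainder modulo $(Z-1)^k$. The last assertion follows because the denominators in $\gamma_3$ are units of $\mO$.
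\end{proof}

\subsection{The case $k=12$}

\begin{prop}\label{twelve}
For every $d$ we have $\gamma_3(12)\notin9\mO$.
\end{prop}

\begin{proof}
Apply Lemma \ref{frobenius} with $k_0=4$ and $Q=3$. A coarse path from $(-1,1)$ has slopes in $\frac12\Z$, and its levels are powers of $2$. So every path to $(-1,3)$ contains a fine move. To compute $\gamma_3/3$ modulo $3$, we need only the paths with exactly one fine move, and we may use the weights for $k=4$ on their other moves. Throughout, we omit the denominator $m(E)$ of the first move.

Call a state $(a,\mu)$ with $|a|<1$ \emph{viable} if $|a|\geq\mu/3$. This is necessary for it to lead to $(-1,3)$. The fine move ends at level $1$ or $2$, with slope in $\frac16\Z\setminus\frac12\Z$. The viable possibilities are
\[
(\pm\tfrac13,1),\quad(\pm\tfrac23,1),\quad(\pm\tfrac56,1),\quad(\pm\tfrac23,2),\quad(\pm\tfrac56,2).
\]

\emph{Paths avoiding $(\pm\frac23,1)$.} The states $(\pm\frac13,1)$ and $(\pm\frac23,2)$ move directly to level $3$. The following table lists all viable coarse continuations from the others, up to changing the signs of all the slopes in a row.
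\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c}
\text{state}&\text{next level}&\text{viable next slopes}\\\hline
(\frac56,1)&\frac65&\frac45,\ -\frac7{10}\\
(\frac45,\frac65)&\frac32&\frac34,\ -\frac34\\
(\frac34,\frac32)&2&\frac23,\ -\frac56\\
(\frac56,2)&\frac{12}5&\frac45\\
(\frac7{10},\frac65)&\frac{12}7&\frac47,\ -\frac{13}{14}\\
(\frac{j-1}j,\frac{24}j),\ 10\leq j\leq14&\frac{24}{j-1}&\frac{j-2}{j-1}
\end{array}
\]
Coarse moves from $(\frac45,\frac{12}5)$, $(\frac47,\frac{12}7)$ and $(\frac89,\frac83)$ reach level $3$ with slopes outside $\frac12\Z$, so they miss $(-1,3)$. Up to sign, the only continuations that contribute are therefore
\[
(\tfrac56,1)\to(\tfrac45,\tfrac65)\to(\pm\tfrac34,\tfrac32)\to(\pm\tfrac23,2)\to(-1,3).
\]
The exponents $\mu^2/a$ of the first two inversions here are $\frac65$ and $\frac95$, and their sum is an integer. The exponent is also an integer at $(\pm\frac12,1)$, $(\pm\frac13,1)$, $(\pm\frac34,\frac32)$ and $(\pm\frac23,2)$. The only denominator that can occur is $m(4E)=1-t^3$. Hence the paths avoiding $(\pm\frac23,1)$ contribute to $\gamma_3/3$ an element $\eta\in\Z[t,\frac12]$. We will not need its value.

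\emph{Paths through $(\pm\frac23,1)$.} The first move has factor $-\binom{12}2=-66$, and $-66/3\equiv-1\bmod3$. For $k=4$, the Lagrange coefficients at $b=-1,-\frac12,0,\frac12$ are
\[
L(-\tfrac32,b)=4,\,-6,\,4,\,-1,\qquad L(\tfrac32,b)=-4,\,15,\,-20,\,10,
\]
and $L(\mp2,-1)=\pm10$. Put $\delta=s^2-s^{-2}$. By \eqref{values}, the second move arrives at level $\frac32$ and slopes $-1,-\frac12,\frac12$ with total weights $\delta,0,-\delta$ modulo $3$.

The splitting at $(-1,\frac32)$ adds $4\delta/(1-s^5)$ to each of the last two weights. They become $\delta/(1-s^5)$ and $\delta s^5/(1-s^5)$ modulo $3$. The final inversions multiply these by $s^{-14}$ and $-s^{14}$ respectively. Using $s^{32}=1$, we get
\begin{equation}\label{answer}
\frac{\gamma_3(12)}3\equiv\eta+\delta\,\frac{s^{-14}-s^{19}}{1-s^5}=\eta+t^{-4}(t-1)\,\frac{1-s}{1-ts}\pmod{3\mO}.
\end{equation}

Reduce modulo a maximal ideal containing $3$. This preserves the orders of $s$ and $t$. According as $t$ has order $2$, $4$ or $8$, the field $\F_3(t)$ is $\F_3$, $\F_9$ or $\F_9$, whereas $s$ has order $8$, $16$ or $32$. So $s\notin\F_3(t)$. Since $t\neq1$, the right side of \eqref{answer} is the image of $s$ under an invertible fractional linear transformation over $\F_3(t)$. It therefore lies outside $\F_3(t)$, and is not zero.
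\end{proof}

\subsection{The case $k=6$}

\begin{prop}\label{six}
If $4\nmid d$, then $\gamma_3(6)\notin9\mO$.
\end{prop}

\begin{proof}
We argue in the same way with $k_0=2$. The only coarse splitting ends at slope $0$, so the fine move comes first. For $k=2$ we have $L(a,-1)=-a$ for all integers $a$. The paths through $(\pm\frac13,1)$ thus acquire a second factor of $3$ and can be dropped.

The moves to $(\pm\frac23,1)$ have factor $6$. For $k=2$, all four coefficients $L(\pm\frac32,\pm\frac12)$ are $-1$ modulo $3$. After division by $3$, each of the states $(\pm\frac12,\frac32)$ therefore receives the weight $2(s^2+s^{-2})$. The last inversion gives
\[
\frac{\gamma_3(6)}3\equiv2(s^2+s^{-2})(-2s^{14}+2s^{-14})\equiv t^{-3}-t^3\pmod{3\mO}.
\]
This is a unit of $\mO$ when $t$ has order $4$ or $8$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

Let $k_0=12$, or let $k_0=6$ and $4\nmid d$. By Propositions \ref{twelve} and \ref{six}, the pair $(d,k_0)$ is resonant.

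Let $n$ be a power of $3$. Cubing the congruence $(Z-1)^n\equiv Z^n-1\bmod3$ gives $(Z-1)^{3n}\equiv(Z^n-1)^3\bmod9$. As $3\mid k_0$, Lemma \ref{frobenius} applies with $Q=9$, and so $\gamma_3(k_0n)\neq0$.

Now let $n$ be a power of an odd prime $\ell$. Then Lemma \ref{frobenius} applies with $Q=\ell$. The nonzero number $\gamma_3(k_0)$ lies in $\ell\mO$ for only finitely many odd $\ell$. This finite set is unchanged by Galois conjugation, and depends only on $k_0$ and $d\bmod8$. For $\ell$ outside it, $\gamma_3(k_0n)\neq0$.

All the pairs in Theorem \ref{main} are thus resonant, and \S\ref{deduction} completes the proof. \qed

\end{document}
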